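\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\mb}{\mathbf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}

\title{For-all Sparse Recovery Needs Nearly $\eps^{-2}k\log(N/k)$ Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In for-all sparse recovery, one $m$-by-$N$ matrix $\Phi$ must allow every signal $\mb{x}$ to be approximated from $\Phi\mb{x}$, with $\ell_1$ error at most $1+\eps$ times that of the best $k$-term approximation. The best known systems, including the sublinear-time system of Gilbert, Li, Porat and Strauss, take $O(\eps^{-2}k\log(N/k))$ measurements. The lower bound of Nelson, Nguyen and Woodruff is $\Omega(\eps^{-2}k+\eps^{-1}k\log(\eps N/k))$. It leaves open whether the coefficient of $k\log(N/k)$ grows like $1/\eps$ or like $1/\eps^2$.

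In this paper we show that the exponent is $2$. If $k\ge\log(N/k)$ and $N\ge k/\eps^2$, every system needs
$\Omega(\eps^{-2}k\log(N/k)/\log^8(1/\eps))$
measurements. No assumption is made on the matrix or on the recovery algorithm.

The proof studies the dual certificates of the matrix. We show that the certificate of a random signed set can be made a sum of independent terms, up to a correction from a fixed subspace of small dimension. We then show that so small a subspace cannot cancel the large deviations of the sum.
\end{abstract}

\section{Introduction}

Sparse recovery asks for the large entries of a long vector from a short list of linear measurements. The number of measurements is the storage of a sketch or the acquisition time of a sensor, and it is the first quantity by which a recovery system is judged.

Let $\mb{x}_{[k]}$ be the vector that keeps the $k$ entries of $\mb{x}\in\R^N$ of largest magnitude. An \emph{$\ell_1/\ell_1$ for-all system} is a matrix $\Phi\in\R^{m\times N}$ together with a map $\mathcal D$ such that
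\begin{equation}\label{eq:goal}
\|\mathcal D(\Phi\mb{x})-\mb{x}\|_1\le(1+\eps)\|\mb{x}-\mb{x}_{[k]}\|_1\qquad\text{for every }\mb{x}\in\R^N .
\end{equation}
For constant $\eps$ the optimal $m$ is $\Theta(k\log(N/k))$. For small $\eps$, algorithm designers have aimed at $\eps^{-2}k\log(N/k)$. Gilbert, Li, Porat and Strauss~\cite{GLPS} reach this count with sublinear decoding time, under restrictions on $k$ and $\eps$. They point out that it is only the best known upper bound. We prove that it is also a lower bound, up to a power of $\log(1/\eps)$.

The difficulty is that the factors $\eps^{-2}$ and $\log(N/k)$ are known for different reasons. The first comes from a rank argument and the second from a volume argument. Neither argument produces their product.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Paper & Bound & Number of measurements & Comment\\ \hline\hline
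\cite{IR08} & upper & $\eps^{-2}k\log(N/k)$ & \\ \hline
\cite{GLPS} & upper & $\eps^{-2}k\log N$ & sublinear time; restricted $k,\eps$\\ \hline\hline
\cite{GG84,DIPW10,FPRU10} & lower & $k\log(N/k)$ & \\ \hline
\cite{Alon09} & lower & $\eps^{-2}\log N/\log(1/\eps)$ & from the case $k=1$\\ \hline
\cite{NNW12} & lower & $\eps^{-2}k+\eps^{-1}k\log(\eps N/k)$ & \\ \hline\hline
This paper & lower & $\eps^{-2}k\log(N/k)/\log^8(1/\eps)$ & $k\ge\log(N/k)$\\ \hline
\end{tabular}
\caption{Bounds for the $\ell_1/\ell_1$ for-all problem, with constant factors omitted.}\label{tab}
\end{table}

\paragraph{Related work.}
Table~\ref{tab} lists the known bounds. The closest work is that of Nelson, Nguyen and Woodruff~\cite{NNW12}. Their term $\eps^{-2}k$ extends a rank argument of Gluskin and of Ganguly, and their other term builds on~\cite{DIPW10,PW11}. Alon's theorem on perturbed identity matrices~\cite{Alon09} gives the product of $\eps^{-2}$ and $\log N$, up to $\log(1/\eps)$, but without the factor $k$.

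Two neighbouring problems behave differently. For the stronger mixed-norm ($\ell_2/\ell_1$) guarantee, the lower bound $\eps^{-2}k\log(\eps^2N/k)$ follows from the widths of Garnaev and Gluskin~\cite{GG84}. That argument finds a kernel vector of large Euclidean norm, which need not have much mass on any $k$ coordinates. In the for-each model, Price and Woodruff~\cite{PW11} obtain the $\ell_1/\ell_1$ guarantee with $O(\eps^{-1/2}k\log N\log^3(1/\eps))$ measurements. So our bound cannot come from a hard distribution on signals chosen before the matrix.

\paragraph{Our results.} All logarithms are natural.

\begin{theorem}[Main Theorem]\label{thm:main}
There are absolute constants $c,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, $k\ge1$ and $N\ge k/\eps^2$. Every system satisfying~\eqref{eq:goal} has
\[
m\ \ge\ \frac{c\,k\,\min\{k,\log(N/k)\}}{\eps^2\log^8(1/\eps)} .
\]
The same holds if~\eqref{eq:goal} is required only for nonnegative signals. It also holds if~\eqref{eq:goal} is required for all signals but the measurements are chosen adaptively by a deterministic algorithm.
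\end{theorem}

With~\cite{IR08}, this shows that the optimal number of measurements is $\eps^{-2+o(1)}k\log(N/k)$ as $\eps\to0$, uniformly over $k\ge\log(N/k)$ and $N\ge k/\eps^2$. We do not determine the power of $\log(1/\eps)$, and we do not settle the range $k\ll\log(N/k)$.

\paragraph{Overview of Techniques.}
By duality, the row space of $\Phi$ contains a \emph{certificate} for each signed set of $k$ positions. This is a function that equals the signs on the set and is at most $\eps$ in magnitude elsewhere. Suppose that the certificate of a random set were a sum $\sum_l\sigma_ld_{X_l}$ of independent terms with $d_x(x)=1$. The matrix $(d_x(y))$ has rank at most $m$, so the mean square of its entries is at least $1/m$. Thus the sum has variance about $k/m$ or more at a position. One expects it to reach $\sqrt{k\log(N/k)/m}$ somewhere, which would give the theorem. Three things stand in the way.

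First, the values at different positions may be strongly correlated, as happens when $\Phi$ hashes into few buckets. We pass to a \emph{stable} distribution on positions. Conditioning it on an event of probability $e^{-r}$ destroys only about an $r/\log(N/k)$ fraction of the dimensions.

Second, certificates depend nonlinearly on the set. We extract the linear part by the polynomial interpolation method behind Pisier's bound on the $K$-convexity constant (see~\cite{Pisier89}). Used directly, this loses a power of $\log m$. We lose only a power of $\log(1/\eps)$ by allowing a nonlinear correction from a subspace $W$ of dimension about $\eps^{16}k\log(N/k)$.

Third, the correction may hide the large values of the sum. When a new term $\pm d_x$ is added, the correction can lower the certificate wherever $d_x$ is large, whatever the sign. We show that if this lowering has small rank, it can be avoided on a large combinatorial rectangle. Stability then applies to both sides of the rectangle.

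\paragraph{Our contributions.}
\begin{itemize}
\item We determine the exponent of $1/\eps$ in the for-all problem, for arbitrary matrices and recovery algorithms.
\item We give a way to replace nonlinear certificates by linear ones, at a cost independent of $k$ and $N$. It combines Pisier's method with theorems of Milman and of Carl and Pajor.
\item We prove a rectangle lemma for real matrices of low rank. It is inspired by Lovett's rectangle bound for Boolean matrices~\cite{Lovett16}, its Gaussian proof by Rothvo\ss~\cite{Rothvoss14}, and the sparse case treated in~\cite{HMST}. Its sequence of Gaussian tilts is a form of Eldan's stochastic localization~\cite{Eldan13}.
\end{itemize}

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} sets up certificates and states the results we quote. Sections~\ref{sec:stable}, \ref{sec:linear} and~\ref{sec:rect} deal with the three obstacles in order. Section~\ref{sec:top} combines them, and Section~\ref{sec:open} lists what remains open.

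\section{Preliminaries}\label{sec:prelim}

We regard vectors in $\R^N$ as functions on $[N]$. For a probability distribution $\nu$ we write $\|f\|_\nu^2=\Ex_\nu f^2$, and $\dist_\nu$ for the associated distance. The notation $\nu\le K\mu$ means $\nu(x)\le K\mu(x)$ for all $x$. The letters $c,C$ and the symbol $\lesssim$ stand for absolute constants.

\subsection{Certificates}

\begin{definition}[certifying space]
A subspace $E\subseteq\R^N$ is \emph{$(k,\eps)$-certifying} if, for every $S\subseteq[N]$ with $|S|\le k$ and every $\sigma\in\{\pm1\}^S$, some $f\in E$ has $f=\sigma$ on $S$ and $|f|\le\eps$ off $S$.
\end{definition}

The next two lemmas are known in substance; the second is the rank bound of~\cite{NNW12}. Their proofs are in the Appendix.

\begin{lemma}[duality]\label{lem:dual}
In each setting of Theorem~\ref{thm:main} there is a $(k,\eps)$-certifying space of dimension at most $m$.
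\end{lemma}

\begin{lemma}[rank bound]\label{lem:rank}
If $\eps\le1/2$ and $N\ge k/\eps^2$, every $(k,\eps)$-certifying space has dimension at least $k/(8\eps^2)$.
\end{lemma}

Given a distribution $\rho$ on $[N]$, let $\omega=(\omega_1,\dots,\omega_k)$, where $\omega_l=(X_l,\sigma_l)$. The positions $X_l\sim\rho$ and the uniform signs $\sigma_l$ are all independent. Let $f_\omega$ be a certificate for the signed set of those positions that occur exactly once. Then $\|f_\omega\|_\infty\le1$, and $|f_\omega|\le\eps$ outside $\{X_1,\dots,X_k\}$. Also
\begin{equation}\label{eq:diag0}
\Ex\,\sigma_lf_\omega(X_l)\ge1-2k\max_x\rho(x).
\end{equation}

A vector-valued function $F(\omega)$ has a Hoeffding decomposition $F=\sum_{j=0}^kF_j$ into orthogonal parts of degree $j$. The noise operator $T_\beta$ keeps each $\omega_l$ with probability $\beta$, resamples it otherwise, and averages. It satisfies $T_\beta F=\sum_j\beta^jF_j$. Call $F$ \emph{symmetric} if it is invariant under permuting the $\omega_l$ and changes sign when all the $\sigma_l$ do. In that case
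\begin{equation}\label{eq:level1}
F_1(\omega)=\sum_{l=1}^k\sigma_ld_{X_l},\qquad d_x=\Ex[F\mid\omega_1=(x,+1)],\qquad k\,\Ex_{x\sim\rho}\|d_x\|^2\le\Ex\|F\|^2,
\end{equation}
where $\|\cdot\|$ is any Euclidean seminorm. Any $F$ can be made symmetric by averaging over these operations. This preserves uniform bounds on seminorms of $F$, as well as the quantity $\frac1k\sum_l\Ex\,\sigma_lF(\omega)(X_l)$.

\subsection{Two theorems from convex geometry}

\begin{theorem}[Milman~\cite{Milman85}; see~\cite{Pisier89}]\label{thm:qs}
Let $0<\delta<1$. Every finite-dimensional normed space $E$ has subspaces $Z\subseteq E_0\subseteq E$ such that $\dim(E_0/Z)\ge(1-\delta)\dim E$ and the norm of $E_0/Z$ is within a factor $C\delta^{-1}\log(2/\delta)$ of a Euclidean norm.
\end{theorem}

\begin{theorem}[Carl and Pajor~\cite{CP88}, dual form]\label{thm:cp}
Let $(a_y)_{y\in P}$ be at most $N$ vectors of norm at most $B$ in a Euclidean space, and let $n\ge1$ be an integer. There is a subspace $W\subseteq\R^P$ of dimension less than $n$ such that, for every vector $f$,
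\[
\min_{w\in W}\max_{y\in P}|\langle f,a_y\rangle-w(y)|\le CB\sqrt{\log(1+N/n)/n}\;|f| .
\]
\end{theorem}

\subsection{Parameters}

Put $\lambda=\log(1/\eps)$. Throughout, $\eps$ is below a small absolute constant and $C_0$ is a large one. In Sections~\ref{sec:stable} and~\ref{sec:linear} we fix a $(k,\eps)$-certifying space $E\subseteq\R^N$ and numbers $t,M$ with
\begin{equation}\label{eq:standing}
t\ge\lambda^2,\qquad k\ge C_0t,\qquad N=\lceil ke^t\rceil,\qquad \dim E\le M,\qquad kt\le M\le kt/\eps^2 .
\end{equation}
We set
\[
\theta=\eps^2/t,\qquad\kappa=56M\lambda/t,\qquad n=\lceil\eps^{16}kt\rceil,\qquad s_0=1+\eps^{15}t .
\]
Note that $\kappa\ge k$. We will prove that $\kappa\gtrsim k/(\eps^2\lambda^7)$.

\section{A Stable Distribution on Positions}\label{sec:stable}

We first choose a Euclidean norm in which both the certificates and many of the columns are short. The argument is a version of Sudakov's inequality modulo a subspace.

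\begin{lemma}[Short columns]\label{lem:short}
There are a subspace $E_2\subseteq E$ of codimension at most $2\eps kt+1$, a Euclidean norm $|\cdot|\le\|\cdot\|_\infty$ on $E_2$, and a set $A\subseteq[N]$ with $|A|\ge e^{-t/4}N$, such that the following holds. If $a_x\in E_2$ is defined by $f(x)=\langle f,a_x\rangle$ for $f\in E_2$, then $|a_x|^2\le\eps^{-11}k$ for all $x\in A$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:qs} to $(E,\|\cdot\|_\infty)$ with $\delta=\eps^3$, and let $E_1$ be a complement of $Z$ in $E_0$. Both $\dim Z$ and the codimension of $E_1$ in $E$ are at most $\eps^3M\le\eps kt$. The space $E_1$ has a Euclidean norm with
\begin{equation}\label{eq:qs}
|f|\le\min_{h\in Z}\|f-h\|_\infty\le\eps^{-4}|f| .
\end{equation}

Let $\mu_0$ be uniform on $[N]$. For $\xi\in E_1$, the function $h\mapsto\log\Ex_{\mu_0}e^{\xi+h}-\Ex_{\mu_0}h$ on $Z$ is strictly convex and coercive modulo constant functions. Let $h$ minimize it, and let $\nu_\xi$ be the distribution proportional to $e^{\xi+h}\mu_0$. It is smooth in $\xi$ by the implicit function theorem, and $\nu_\xi-\mu_0$ annihilates $Z$.

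Define $B(\xi)\in E_1$ by $\langle f,B(\xi)\rangle=\Ex_{\nu_\xi}f-\Ex_{\mu_0}f$. By~\eqref{eq:qs}, $|B(\xi)|\le2\eps^{-4}$. By Jensen's inequality,
\[
\KL(\nu_\xi\|\mu_0)=\Ex_{\nu_\xi}(\xi+h)-\log\Ex_{\mu_0}e^{\xi+h}\le\langle\xi,B(\xi)\rangle .
\]
Let $Z'$ be the span of $Z$ and the constants. The derivative of $\log\nu_\xi$ in a direction $f\in E_1$ lies in $f+Z'$. It is orthogonal to $Z'$ in $L^2(\nu_\xi)$, because the means of functions in $Z'$ do not depend on $\xi$. Hence $\langle f,\partial_fB\rangle=\dist_{\nu_\xi}(f,Z')^2$. For any orthonormal basis $(f_i)$ of $E_1$ we therefore have
\[
\operatorname{div}B(\xi)=\sum_i\dist_{\nu_\xi}(f_i,Z')^2 .
\]

Take $\xi$ Gaussian with covariance $\eta^2I$, where $2\eps^{-4}\eta\sqrt M=t/100$. Integration by parts gives
\[
\eta^2\,\Ex\operatorname{div}B=\Ex\langle\xi,B\rangle\le t/100 .
\]
By Markov's inequality we can fix $\xi$ with $\KL(\nu_\xi\|\mu_0)\le0.03t$ and $\operatorname{div}B\le1200\eps^{-8}M/t$.

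Let $E_2$ consist of the $f\in E_1$ orthogonal to $Z'$ in $L^2(\nu_\xi)$. It has the stated codimension. Extending an orthonormal basis of $E_2$ to one of $E_1$ shows that $\Ex_{\nu_\xi}|a_x|^2\le\operatorname{div}B\le1200\eps^{-10}k$. So the set $A=\{x:|a_x|^2\le\eps^{-11}k\}$ has $\nu_\xi(A)\ge1/2$. Finally, $\KL(\nu_\xi\|\mu_0)\ge\frac12\log(1/\mu_0(A))-\log2$, which gives $\mu_0(A)\ge e^{-t/4}$.
\end{proof}

For a distribution $\nu$ on $A$ let $\Sigma_\nu=\Ex_\nu a_xa_x^{T}$, an operator on $E_2$. Let $\mu$ minimize
\[
\Psi(\nu)=\log\det(I+\Sigma_\nu/\theta)+\kappa\log\bigl(|A|\max_x\nu(x)\bigr).
\]
Both terms are nonnegative. Since $\tr\Sigma_\nu\le\eps^{-11}k$ and $M\ge kt$, the uniform distribution has $\Psi\le M\log(1+\eps^{-13})\le\kappa t/4$. Therefore
\begin{equation}\label{eq:atoms}
k\max_x\mu(x)\le ke^{t/4}/|A|\le e^{-t/2}\le\eps^2 .
\end{equation}
Put $H=\Sigma_\mu+\theta I$. It defines a second Euclidean norm on $E_2$, namely $|f|_H^2=\|f\|_\mu^2+\theta|f|^2$. With $\tilde a_x=H^{-1}a_x$ we have $f(x)=\langle f,\tilde a_x\rangle_H$. We write $\Pi_U$ for the $H$-orthogonal projection onto a subspace $U$.

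\begin{lemma}[Stability]\label{lem:stable}
Every $x$ in the support of $\mu$ has $|\tilde a_x|_H^2\le M+\kappa$. If $r\ge0$ and $\nu\le e^r\mu$ is a distribution, then the following hold.
\begin{enumerate}
\item[(a)] For every space $V$ of functions with $\dim V\le n$, there is a subspace $U\subseteq E_2$ of dimension at most $n+6\kappa(r+1)$ such that
\[
\dist_H(f,U)^2\le2\dist_\nu(f,V)^2+2\theta|f|^2\qquad(f\in E_2).
\]
\item[(b)] For every subspace $U\subseteq E_2$, we have $\Ex_{x\sim\nu}|\Pi_U\tilde a_x|_H^2\le2\dim U+2\kappa(r+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=H^{-1}(\Sigma_\nu+\theta I)$, which is self-adjoint and positive for $\langle\cdot,\cdot\rangle_H$. Minimality of $\mu$ gives
\begin{equation}\label{eq:logdet}
\log\det T\ge-\kappa r .
\end{equation}
Apply this to $(\mu-\delta\mathbf 1_x)/(1-\delta)\le\mu/(1-\delta)$, where $\mu(x)>0$, and differentiate at $\delta=0$. We get
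\[
|\tilde a_x|_H^2=a_x^TH^{-1}a_x\le\tr(H^{-1}\Sigma_\mu)+\kappa\le M+\kappa .
\]
Averaging the first inequality over $x\sim\nu$ gives $\tr T\le\dim E_2+\kappa$. Together with~\eqref{eq:logdet}, this shows that the eigenvalues $\zeta_i$ of $T$ satisfy
\begin{equation}\label{eq:bregman}
\sum_i(\zeta_i-1-\log\zeta_i)\le\kappa(r+1).
\end{equation}

Every term is nonnegative, and a term with $\zeta_i<1/2$ exceeds $1/6$. So $T$ has at most $6\kappa(r+1)$ eigenvalues below $1/2$. The positive quadratic form $\dist_\nu(f,V)^2+\theta|f|^2$ differs from $\langle f,Tf\rangle_H$ by a form of rank at most $n$. It therefore has at most $n+6\kappa(r+1)$ eigenvalues below $1/2$ with respect to $|\cdot|_H$. The span $U$ of their eigenvectors satisfies (a).

The left side of (b) is at most $\tr(\Pi_UT)\le2\dim U+\sum_i(\zeta_i-2)_+$. Since $(\zeta-2)_+\le2(\zeta-1-\log\zeta)$, part (b) follows from~\eqref{eq:bregman}.
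\end{proof}

\section{Linearization of Certificates}\label{sec:linear}

By~\eqref{eq:atoms} we can split the support of $\mu$ into two sets $P,Q$, each of measure at least $1/3$. From now on $\rho$ is $\mu$ conditioned on $Q$, and $\pi$ is $\mu$ conditioned on $P$. The positions $X_l$ are drawn from $\rho$, and certificates are examined on $P$, where they are always small. We write $\|f\|_P=\max_{y\in P}|f(y)|$.

Let $E_3\subseteq E_2$ be spanned by the eigenvectors of $\Sigma_\mu$ with eigenvalue at most $\eps^{-12}/t$. As $\tr\Sigma_\mu\le\eps^{-11}k$, the codimension of $E_3$ in $E$ is at most $3\eps kt+1$. The next lemma moves the certificates into $E_3$. This is possible because $\omega$ has much more entropy than this codimension.

\begin{lemma}[Row deletion]\label{lem:delete}
There is a symmetric $F(\omega)\in E_3$ such that, for every $\omega$,
\[
\|F\|_P\le4\eps,\qquad|F|\le\|F\|_\infty\le3,\qquad s_0|F|_H^2\lesssim\eps^2 .
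\]
Its linear part~\eqref{eq:level1} satisfies $\Ex_{x\sim\rho}d_x(x)\ge1/2$.
\end{lemma}

\begin{proof}
Give $E/E_3$ the quotient of the sup norm. Its unit ball is covered by $K$ balls of radius $\eps$, where
\[
K\le(3/\eps)^{3\eps kt+1}\le e^{kt/100}.
\]
Assign $\omega$ to a ball containing the image of $f_\omega$. This partitions the sample space into at most $K$ cells. Let $\bar f_\omega$ be the conditional mean of $f$ on the cell of $\omega$. Its image lies in the same ball, so there is $F(\omega)\in E_3$ with
\[
\|F(\omega)-(f_\omega-\bar f_\omega)\|_\infty\le2\eps .
\]
The first two bounds follow. By~\eqref{eq:atoms} we have $\|f_\omega\|_\mu\le2\eps$, so $|F|_H^2\le36\eps^2+9\theta\lesssim\eps^2$. Since $F\in E_3$, we also have $|F|_H^2\le18\eps^{-12}/t$. These two estimates give the third bound.

Let $\omega'$ be drawn from the cell of $\omega$, independently of $\omega$ given that cell. Let $O$ be the number of $l$ for which $X_l$ is one of the positions of $\omega'$. Then
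\[
\frac1k\sum_l\Ex|\bar f_\omega(X_l)|\le\eps+\frac{\Ex O}{k}.
\]
For a fixed $\omega'$ and an unconditioned $\omega$, the event $O\ge k/10$ has probability at most $2^k(3e^{-t/2})^{k/10}\le e^{-kt/30}$. For the actual pair, a cell of probability $p$ thus contributes at most $p\cdot e^{-kt/30}/p$ to the probability of this event. Hence $\Ex O/k\le0.1+Ke^{-kt/30}\le0.11$.

With~\eqref{eq:diag0} and~\eqref{eq:atoms}, this gives $\frac1k\sum_l\Ex\,\sigma_lF(\omega)(X_l)\ge1/2$. Make $F$ symmetric by averaging. The last quantity is then $\Ex_\rho d_x(x)$.
\end{proof}

The vectors $d_x$ are now fixed. By~\eqref{eq:level1} and Lemma~\ref{lem:delete},
\begin{equation}\label{eq:d}
d_x(x)\le3,\qquad\Ex_\rho d_x(x)\ge\frac12,\qquad\Ex_\rho|d_x|^2\le\frac9k,\qquad\Ex_\rho|d_x|_H^2\lesssim\frac{\eps^2}{ks_0}.
\end{equation}

\begin{lemma}[Linearization]\label{lem:linear}
There are a subspace $W\subseteq\R^P$ with $\dim W<n$, a map $\omega\mapsto w(\omega)\in W$, and a number $b$ with $\eps\le b\lesssim\eps\lambda^2$, such that
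\[
\Ex\,\Bigl\|\sum_{l=1}^k\sigma_ld_{X_l}+w(\omega)\Bigr\|_P\le b .
\]
\end{lemma}

\begin{proof}
We have $\log(1+N/n)\le2t$ and $|a_y|^2\le\eps^{-11}k$ on $P$. Theorem~\ref{thm:cp} therefore gives $W$ such that every $f\in E_2$ is within $\eps^{-14}|f|$ of $W$ in $\|\cdot\|_P$.

Let $\ell=\lceil\log_2(3\eps^{-15})\rceil$. By Markov's inequality for polynomials, every polynomial $q$ of degree at most $\ell$ has $|q'(0)|\le4\ell^2\max_{[0,1/2]}|q|$. By the Hahn--Banach theorem there is a signed measure $\chi$ on $[0,1/2]$, of total variation at most $4\ell^2$, with $\int q\,d\chi=q'(0)$ for all such $q$. Then
\[
\int T_\beta F\,d\chi(\beta)=F_1+R,\qquad R=\sum_{j>\ell}\Bigl(\int\beta^j\,d\chi(\beta)\Bigr)F_j .
\]
Each $T_\beta F$ is an average of values of $F$, so $\|F_1+R\|_P\le16\ell^2\eps$. By orthogonality, $(\Ex|R|^2)^{1/2}\le12\ell^22^{-\ell}$. Choose $w(\omega)\in W$ with $\|R-w\|_P\le\eps^{-14}|R|$. Then
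\[
\Ex\|F_1+w\|_P\le16\ell^2\eps+12\ell^22^{-\ell}\eps^{-14}\le20\ell^2\eps .
\]
Take $b=20\ell^2\eps$.
\end{proof}

\section{Cancellation by a Matrix of Low Rank}\label{sec:rect}

This section does not depend on the preceding ones. Let $\psi(z)=e^z-1-z$. We use the elementary facts $\min\{z^2,|z|\}\le3\psi(z)$ and
\begin{equation}\label{eq:psi}
\psi(u+v)+\psi(u-v)=2\psi(u)+2e^u(\cosh v-1)\ge2\psi(u)+e^uv^2 .
\end{equation}
If the left side has small mean, then $v$ is small on average, except where $u$ is very negative. The lemma removes this exception when $u$ has low rank.

\begin{lemma}[Rectangle]\label{lem:rect}
There is an absolute constant $\tau_0\in(0,1)$ with the following property. Let $\rho,\nu$ be distributions on finite sets, and let $u(x,y),v(x,y)$ be real matrices with $\operatorname{rank}u\le n$. Suppose that
\[
\Ex_{\rho\times\nu}\bigl[\psi(u+v)+\psi(u-v)\bigr]\le\tau\le\tau_0 .
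\]
Then there are distributions $\rho'\le e^\Lambda\rho$ and $\nu'\le e^\Lambda\nu$, with $\Lambda\lesssim1+\sqrt{n\tau}$, such that $\Ex_{\rho'\times\nu'}v^2\le8\tau$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ and $\nu$ have full support. For $0\le\alpha\le1$, let $\mathcal Q_\alpha$ be the distribution proportional to $e^{\alpha u}\rho\times\nu$. By~\eqref{eq:psi}, $\Ex\psi(u)\le\tau$, and hence $\Ex|u|\lesssim\sqrt\tau$. So the normalizing constant $Z_\alpha=1+\alpha\Ex u+\Ex\psi(\alpha u)$ lies in $[1/2,2]$.

We have $e^z\lesssim\psi(z)$ for $z>1$. We also have $z^2e^{\alpha z}\lesssim\psi(z)/\alpha$ for all $z$ when $0<\alpha\le1/2$. For small $\tau_0$ it follows that
\begin{equation}\label{eq:Q}
\Ex_{\mathcal Q_1}v^2\le2\tau,\qquad\mathcal Q_1(u>1)\le0.01,\qquad\Ex_{\mathcal Q_\alpha}u^2\lesssim\tau/\alpha\quad(0<\alpha\le1/2).
\end{equation}
We shall write $\mathcal Q_1$ as a mixture of product distributions and select one of them.

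\textbf{Step 1.} Let $\alpha_0=0$ and $\alpha_i=2^{i-L}$ for $1\le i\le L$, where $L$ is a large integer. Given $(x,y)$, we generate observations $o_1,\dots,o_L\in\R^n$ and distributions $\rho_i,\nu_i$ that depend only on $o_1,\dots,o_i$. Start from $\rho_0=\rho$ and $\nu_0=\nu$.

At stage $i$, take the singular value decomposition of $u$ with respect to $\rho_{i-1}\times\nu_{i-1}$. It gives vectors $p^i_x,q^i_y\in\R^n$ with
\[
(\alpha_i-\alpha_{i-1})u(x,y)=\langle p^i_x,q^i_y\rangle,\qquad
\Ex_{\rho_{i-1}}|p^i_x|^2=\Ex_{\nu_{i-1}}|q^i_y|^2\le(\alpha_i-\alpha_{i-1})\bigl(n\,\Ex_{\rho_{i-1}\times\nu_{i-1}}u^2\bigr)^{1/2}.
\]
Put $z_i=p^i_x+q^i_y$ and $o_i=z_i+\xi_i$, where $\xi_i$ is a fresh standard Gaussian vector. Define
\[
\rho_i(x)\propto\rho_{i-1}(x)e^{\langle o_i,p^i_x\rangle-|p^i_x|^2/2},\qquad
\nu_i(y)\propto\nu_{i-1}(y)e^{\langle o_i,q^i_y\rangle-|q^i_y|^2/2}.
\]
Given $(x,y)$, the density of $(o_1,\dots,o_i)$ relative to standard Gaussian measure is
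\[
D_i=\prod_{j\le i}e^{\langle o_j,z_j\rangle-|z_j|^2/2}
=e^{-\alpha_iu(x,y)}\prod_{j\le i}e^{\langle o_j,p^j_x\rangle-|p^j_x|^2/2}\,e^{\langle o_j,q^j_y\rangle-|q^j_y|^2/2}.
\]
Write $\Ex_i$ for expectation when $(x,y)$ is drawn from $\mathcal Q_{\alpha_i}$. By Bayes' rule, under $\Ex_i$ the conditional law of $(x,y)$ given $o_1,\dots,o_i$ is $\rho_i\times\nu_i$.

\textbf{Step 2.} By Step 1, Jensen's inequality and~\eqref{eq:Q}, for $1\le i<L$,
\[
\Ex_i|z_{i+1}|^2\le4\alpha_i\bigl(n\,\Ex_{\mathcal Q_{\alpha_i}}u^2\bigr)^{1/2}\lesssim\sqrt{n\tau\alpha_i}.
\]
Choose $L$ so large that $\Ex_0|z_1|^2\le1$. On the set $\{u\le1\}$ we have $\mathcal Q_1\le11\,\mathcal Q_\alpha$ for every $\alpha$. The law of the observations given $(x,y)$ does not depend on how $(x,y)$ was drawn. Summing a geometric series therefore gives
\begin{equation}\label{eq:cost}
\Ex_L\Bigl[\mathbf 1_{u\le1}\sum_{i=1}^L|z_i|^2\Bigr]\lesssim1+\sqrt{n\tau}.
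\end{equation}

\textbf{Step 3.} Now draw $(x,y)$ from $\mathcal Q_1$. Let $\bar D$ be the unconditional density of $(o_1,\dots,o_L)$ relative to Gaussian measure. Then
\[
\frac{\rho_L(x)}{\rho(x)}\cdot\frac{\nu_L(y)}{\nu(y)}=\frac{e^{u}D_L}{Z_1\bar D},\qquad
D_L=e^{\sum_i|z_i|^2}\prod_ie^{\langle\xi_i,z_i\rangle-|z_i|^2/2}.
\]
The last product has mean one. Each of the following six events has probability at most $0.01$:
\begin{itemize}
\item $u>1$;
\item the variable in~\eqref{eq:cost} exceeds $100$ times its mean;
\item the last product exceeds $100$;
\item $\bar D<0.01$;
\item $\rho_L(x)/\rho(x)<0.01$;
\item $\nu_L(y)/\nu(y)<0.01$.
\end{itemize}
For the last three, note that a sample falls where its own density is below $0.01$ with probability at most $0.01$.

Hence, with probability at least $0.94$, both $\rho_L(x)/\rho(x)$ and $\nu_L(y)/\nu(y)$ are at most $e^{\Lambda_1}$, for a fixed $\Lambda_1\lesssim1+\sqrt{n\tau}$. By Markov's inequality and~\eqref{eq:Q}, we can fix observations for which this event has conditional probability at least $1/2$ and $\Ex_{\rho_L\times\nu_L}v^2\le4\tau$. For these observations the event is a rectangle. Condition $\rho_L\times\nu_L$ on it, and take $\Lambda=\Lambda_1+\log2$.
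\end{proof}

\section{Toplevel Argument}\label{sec:top}

We restate the main theorem in terms of certifying spaces.

\begin{theorem}\label{thm:core}
Under the assumptions~\eqref{eq:standing}, $M\gtrsim kt/(\eps^2\lambda^8)$.
\end{theorem}

\begin{proof}
Put $s_j=2^js_0$, and let $J\ge1$ be the least integer with $\kappa s_J\ge M$. Then $J\le22\lambda$ and $s_J\le t/\lambda$. Let $V$ be the span of $W$ and the constant functions on $P$, so that $\dim V\le n$.

\textbf{Step 1.} We find a moment at which one more position adds little to the certificate. Let $g=\sum_l\sigma_ld_{X_l}+w(\omega)$ be the function on $P$ from Lemma~\ref{lem:linear}, and let $g_l=\Ex[g\mid\omega_1,\dots,\omega_l]$. Then
\[
\Ex\|g_l\|_P\le b,\qquad\Delta_l:=g_l-g_{l-1}\in\sigma_ld_{X_l}+W .
\]
For $1\le j\le J$ let $\nu_{j,l}$ be the distribution proportional to $e^{s_jg_{l-1}/b}\pi$. Define
\[
h_{j,l}=\frac{s_j}b\bigl(\Delta_l-\Ex_{\nu_{j,l}}\Delta_l\bigr),\qquad
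\Gamma_{j,l}=\log\Ex_{\nu_{j,l}}e^{h_{j,l}}\ge0 .
\]
At step $l$, the quantity $\log\Ex_\pi e^{s_jg_l/b}$ increases by $\Gamma_{j,l}+(s_j/b)\Ex_{\nu_{j,l}}\Delta_l$. The second term is a martingale difference. Summing over $l$ and taking expectations gives $\sum_l\Ex\,\Gamma_{j,l}\le2s_j$.

So some $l$ has $\Ex\sum_j\Gamma_{j,l}/s_j\le2J/k$. By Markov's inequality, we can fix $\omega_1,\dots,\omega_{l-1}$ so that
\begin{equation}\label{eq:history}
\|g_{l-1}\|_P\le3b,\qquad\Ex_{\omega_l}\sum_{j=1}^J\Gamma_{j,l}/s_j\le6J/k .
\end{equation}
Write $\nu_j=\nu_{j,l}$. The first inequality gives $\nu_j\le3e^{6s_j}\mu$.

Let $h_j^\pm(x,\cdot)$ be the function $h_{j,l}$ when $\omega_l=(x,\pm1)$. Put $u_j=(h_j^++h_j^-)/2$ and $v_j=(h_j^+-h_j^-)/2$. Then
\begin{equation}\label{eq:uv}
u_j(x,\cdot)\in V,\qquad v_j(x,\cdot)\in\frac{s_j}b\,d_x+V .
\end{equation}
In particular $u_j$ has rank at most $n$.

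\textbf{Step 2.} By~\eqref{eq:d}, $d_x(x)\ge1/4$ with $\rho$-probability at least $1/11$. Apply Markov's inequality, with failure probability $1/100$ each time, to the last two bounds in~\eqref{eq:d} and to~\eqref{eq:history} averaged over the sign. We obtain a set $G\subseteq Q$ with $\rho(G)\ge1/20$ on which
\begin{equation}\label{eq:G}
d_x(x)\ge\frac14,\qquad|d_x|^2\lesssim\frac1k,\qquad|d_x|_H^2\lesssim\frac{\eps^2}{ks_0},
\end{equation}
and $\Gamma_{j,l}\lesssim Js_j/k$ for every $j$ and both signs.

Now $Js_j/k\le22t/k\le22/C_0$, which is as small as we wish. Also $\Ex_{\nu_j}\psi(h_{j,l})=e^{\Gamma_{j,l}}-1$. So for $x\in G$,
\begin{equation}\label{eq:tau}
\Ex_{y\sim\nu_j}\bigl[\psi(u_j+v_j)+\psi(u_j-v_j)\bigr]\le\tau_j:=CJs_j/k\le\tau_0 .
\end{equation}
Moreover $nJ/k\le J\eps^{16}t+J/k\le s_0$, so that $1+\sqrt{n\tau_j}\lesssim s_j$.

\textbf{Step 3.} We construct distributions $\rho_0,\dots,\rho_J$ with decreasing supports in $G$, and subspaces $0=U_0\subseteq U_1\subseteq\dots\subseteq U_J\subseteq E_2$. They will satisfy $\rho_j\le e^{C_1s_j}\mu$ and $\dim U_j\le C_1\kappa s_j$ for an absolute constant $C_1$. For every $x$ in the support of $\rho_j$ we will have
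\begin{equation}\label{eq:layers}
\dist_H(d_x,U_j)^2\lesssim\frac{Jb^2}{ks_j},\qquad|\Pi_{U_j}\tilde a_x|_H^2\lesssim\kappa s_j .
\end{equation}
Let $\rho_0$ be $\rho$ conditioned on $G$. Then $\rho_0\le60\mu$, and~\eqref{eq:layers} for $j=0$ follows from~\eqref{eq:G}.

Suppose $\rho_{j-1}$ and $U_{j-1}$ are given. Since~\eqref{eq:tau} holds at every point of $G$, Lemma~\ref{lem:rect} applies to $\rho_{j-1},\nu_j,u_j,v_j$. By~\eqref{eq:uv}, it gives $\rho'\le e^{Cs_j}\rho_{j-1}$ and $\nu'\le e^{Cs_j}\mu$ with
\[
\Ex_{x\sim\rho'}\dist_{\nu'}(d_x,V)^2\le8\tau_j\frac{b^2}{s_j^2}\lesssim\frac{Jb^2}{ks_j}.
\]
Here $C$ does not depend on $C_1$.

Apply Lemma~\ref{lem:stable}(a) to $\nu'$, and let $U_j$ be the sum of the resulting subspace and $U_{j-1}$. As $n\le\kappa s_0$, the dimension grows by $O(\kappa s_j)$. By~\eqref{eq:G}, $\theta|d_x|^2\lesssim\eps^2/(kt)\le b^2/(ks_j)$. So the first bound in~\eqref{eq:layers} holds on average over $\rho'$. Lemma~\ref{lem:stable}(b), applied to $\rho'$, shows that the second also holds on average.

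Let $\rho_j$ be $\rho'$ conditioned on both quantities being at most three times their means. Then $\rho_j\le3\rho'$. Because $s_{j-1}=s_j/2$, the bounds on $\rho_j$ and $\dim U_j$ are maintained when $C_1$ is large enough.

\textbf{Step 4.} Take $x$ in the support of $\rho_J$, so that~\eqref{eq:layers} holds for every $j$. Put $U_{J+1}=E_2$. By Lemma~\ref{lem:stable}, $|\tilde a_x|_H^2\le M+\kappa\le2\kappa s_J$.

Split $d_x(x)=\langle d_x,\tilde a_x\rangle_H$ over the $H$-orthogonal layers $U_{j+1}\cap U_j^\perp$, and apply the Cauchy--Schwarz inequality in each:
\[
\frac14\le d_x(x)\le\sum_{j=0}^J\dist_H(d_x,U_j)\,|\Pi_{U_{j+1}}\tilde a_x|_H
\lesssim\sum_{j=0}^J\sqrt{\frac{Jb^2}{ks_j}\,\kappa s_j}\lesssim\sqrt{\frac{J^3b^2\kappa}{k}} .
\]
Since $J\lesssim\lambda$ and $b\lesssim\eps\lambda^2$, we get $\kappa\gtrsim k/(\eps^2\lambda^7)$. The theorem follows from $M=\kappa t/(56\lambda)$.
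\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dual} there is a $(k,\eps)$-certifying space $E$ with $\dim E\le m$. Let $t=\min\{k/C_0,\log(N/k)\}$. It suffices to show that $m\gtrsim kt/(\eps^2\lambda^8)$. If $t<\lambda^2$, this follows from Lemma~\ref{lem:rank}. If $m>kt/\eps^2$, there is nothing to prove.

Otherwise restrict $E$ to $\lceil ke^t\rceil$ coordinates, which keeps it certifying. Apply Theorem~\ref{thm:core} with $M=\max\{m,kt\}$. For small $\eps$ its lower bound exceeds $kt$, so $M=m$.
\end{proof}

\section{Discussions and Open Problems}\label{sec:open}

\subsection{Consequences}
Suppose that $k\ge\log N$. The systems of~\cite{IR08} and~\cite{GLPS} then use the optimal number of measurements up to a power of $\log(1/\eps)$, in the range of Theorem~\ref{thm:main} and under their own restrictions. No slower decoder can save a power of $1/\eps$. The authors of~\cite{GLPS} also ask whether adaptive measurements help. Deterministic ones save at most the same logarithmic factor.

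\subsection{Open Problems}

\paragraph{The logarithmic factor.}
Of the eight factors of $\log(1/\eps)$, four come from linearization, three from the $J$ scales, and one from the choice of $\mu$. We do not know whether any is needed when $k\ge\log N$. For $k=1$ and large $N$, removing the factor from Alon's bound would determine the best rate of $\eps$-balanced binary codes up to a constant.

\paragraph{Restriction on $k$.}
The proof needs $k\gtrsim t$ so that each position contributes at most a small constant in~\eqref{eq:tau}. For $k\le\log(N/k)$, Theorem~\ref{thm:main} and~\cite{Alon09} together give $\eps^{-2}(k^2+\log N)$, up to powers of $\log(1/\eps)$. Whether this can be raised to $\eps^{-2}k\log N$ is open.

\appendix
\section{Proof of Lemma~\ref{lem:dual}}

Let $\mb v\in\ker\Phi$ and $|S|\le k$. The positive and negative parts of $\mb v$ are nonnegative signals with the same measurements. Apply~\eqref{eq:goal} to both and use the triangle inequality. This gives $\|\mb v\|_1\le(1+\eps)\|\mb v_{S^c}\|_1$, that is,
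\begin{equation}\label{eq:nsp}
\|\mb v_S\|_1\le\eps\|\mb v_{S^c}\|_1 .
\end{equation}
For an adaptive algorithm, let $\Phi$ consist of the measurements it makes on the zero signal. On that signal it must output zero. Every $\mb v\in\ker\Phi$ produces the same answers and hence the same output, so~\eqref{eq:nsp} holds again.

Fix $\sigma\in\{\pm1\}^S$. By~\eqref{eq:nsp}, the map $\mb v_{S^c}\mapsto-\langle\sigma,\mb v_S\rangle$, for $\mb v\in\ker\Phi$, is a well-defined functional of norm at most $\eps$ on a subspace of $\ell_1(S^c)$. By the Hahn--Banach theorem it is represented by some $z\in\R^{S^c}$ with $\|z\|_\infty\le\eps$. The vector $(\sigma,z)$ is orthogonal to $\ker\Phi$, so it lies in the row space of $\Phi$. \qed

\section{Proof of Lemma~\ref{lem:rank}}

Take $\rho$ uniform, and let $F$ be $f_\omega$ made symmetric. Then $\|F\|_\rho^2\le\eps^2+k/N\le2\eps^2$. Let $d_x$ be its linear part. By~\eqref{eq:diag0} and~\eqref{eq:level1}, the matrix $(d_x(y))$ has trace at least $N/2$ and squared Frobenius norm at most $2\eps^2N^2/k$. The rank of a matrix is at least its squared trace divided by its squared Frobenius norm, which here is at least $k/(8\eps^2)$. The rows lie in the certifying space. \qed

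\end{document}
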